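\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\om{\omega}
\def\hi{\hat{\imath}}
\def\hj{\hat{\jmath}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\Wb{\overline{W}}
\def\1{\boldsymbol{1}}

\begin{document}
\title{The edge of the active Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The active Dyson Brownian motion is a trapped log-gas of $N$ particles driven by persistent noise of strength $v$. Its edge has so far been described only by a linearization, which requires $v\ll N^{-1/3}$. We find the edge statistics of the stationary state for $N^{-1/3}\ll v\ll N^{1/2}$. The edge is a layer of $v^{6/5}N^{2/5}$ particles and width $(v^2/N)^{2/5}$. Its profile converges to a random function which does not depend on $v$, on the law of the noise or on the persistence time. For fixed $v$, the fraction of particles outside the semicircle is therefore of order $N^{-3/5}$, rather than the $N^{-1/2}$ suggested by simulations. Beyond the layer are outliers governed by the concave majorant of Brownian motion, and for fixed $v$ we also identify the limit of the rightmost particle.
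\end{abstract}

\section{Introduction}

Dyson Brownian motion \cite{Dyson} describes particles on the line which repel logarithmically and are driven by independent white noises. In a harmonic trap its stationary state is a Gaussian $\beta$-ensemble. The density of particles is a semicircle, and the rightmost particle has Tracy--Widom fluctuations of order $N^{-2/3}$ \cite{TW,RRV}. This edge behavior is very stable under changes of the potential \cite{BEY} and of the initial data \cite{LY}.

It is natural to ask what happens when the noise is changed instead. Touzo, Le Doussal and Schehr \cite{TLS1} replaced the white noises by the velocities $\pm v$ of run-and-tumble particles, and called the result the \emph{active Dyson Brownian motion}. We consider their Model II, in which all pairs of particles interact. Its stationary state is not a Gibbs measure and is not known explicitly.

The simulations and perturbative arguments of \cite{TLS1,TLS2} indicate that the semicircle survives as long as $v\ll N^{1/2}$. The edge is much more sensitive. In \cite{TLS2} the dynamics is linearized around the zeros of the Hermite polynomial, and the covariances of the extreme particles are expressed through the Airy function. The formulas resemble those of Gorin and Kleptsyn \cite{GK} for the usual dynamics at $\beta=\infty$. As explained in \cite{TLS2}, they are valid only for $v\ll N^{-1/3}$. The later works \cite{TLS3,Touzo} extend this linear theory in other directions. For $v$ of order one the available information on the edge is numerical. The density has ``wings'' outside the semicircle, whose total weight was reported in \cite{TLS1} to decay like $N^{-1/2}$. To our knowledge, the scale of the edge, its limit law and the behavior of the rightmost particle have remained open outside the linear regime.

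In this paper we determine the edge in the whole range $N^{-1/3}\ll v\ll N^{1/2}$. The answer can be guessed as follows. Particles cannot overtake each other, so the top $k$ of them may move as a block, and the mean force of the noise on this block is of order $v/\sqrt k$. At a small distance $u$ beyond the semicircle the restoring force is about $2\sqrt u$. The block therefore sits at a distance of order $v^2/k$. This is comparable to its equilibrium width $(k/N)^{2/3}$ when $k$ is of order $n=v^{6/5}N^{2/5}$.

We prove that the top $n$ particles form a layer with a universal random profile, given by a convex variational problem with white noise forcing. The wings have weight of order $n/N$. Particles with label $k\ll n$ are outliers, with an explicit limit law when $k\gg\max\{1,v^2\}$. For fixed $v$, the first few particles live at macroscopic distance from the semicircle.

Our proof compares flows that are driven by the same noise, whose difference solves a discrete parabolic equation. This coupling was introduced by Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY}. Landon and Yau \cite{LY} carried it out at the edge, where they combined it with a cut-off of distant particles and the energy estimate of \cite{BEY}. We have no exactly solvable flow to compare with, and no rigidity estimate to start from. We instead couple the system to a sequence of flows in which more and more particles are frozen, a dynamical version of the local measures of \cite{BEY}.

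The main difficulty is to show that the errors are summable, uniformly in $N$. The noise distorts the gaps near the edge by unbounded factors, so the equation cannot be linearized. We use an exact supersolution built from a rational function, and a nonlinear energy estimate in which the noise is written, through its Haar expansion, as a flux between pairs of particles. Once the problem is localized, the remaining particles relax faster than the noise changes, and so they nearly minimize the instantaneous energy.

Section \ref{sec:main} contains the model and the results. The localization is carried out in Section \ref{sec:loc}, using an energy estimate proved in Section \ref{sec:energy}. The edge layer is analyzed in Section \ref{sec:layer} and the outliers in Section \ref{sec:out}. Elementary bounds on the noise are collected in the appendix.

\subsection{Asymptotic notation}
The letters $c,C$ denote positive constants which may depend on the law of the noise and on parameters declared to be fixed. We write $a\asymp b$ if $cb\le a\le Cb$, and $a\ll b$ if $a/b\to0$ as $N\to\infty$. For a label $i$ we set $\hi=\min\{i,N+1-i\}$. Bounds on labels need not be integers, and we omit integer parts.

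\section{Definition of model and main results}\label{sec:main}

We consider particles $x_1>\dots>x_N$ solving
\begin{equation}\label{eq:model}
\dot x_i=-x_i+\frac2N\sum_{j\ne i}\frac1{x_i-x_j}+v\sigma_i(t),
\end{equation}
where $v=v(N)>0$.

\begin{ass}
The processes $\sigma_1,\sigma_2,\dots$ are independent copies of a stationary c\`adl\`ag process $\sigma$ on $\mathbb R$ which does not depend on $N$. The variable $\sigma(0)$ has mean $0$, variance $1$ and finite moments of all orders. For some $\theta\ge0$, the process $e^{\theta t}\sigma(t)$ is a martingale.
\end{ass}

The model of \cite{TLS1} is the case in which $\sigma=\pm1$ flips at rate $\theta/2$. Ornstein--Uhlenbeck noise and time-independent noise ($\theta=0$) are also covered. Equation \eqref{eq:model} has a unique stationary solution, which attracts all others (see Section \ref{sec:aux}). We always work with this solution, and $x_i$ means $x_i(0)$ when no time is indicated. Let $S_j(t)=\sum_{i\le j}\sigma_i(t)$, and define
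\begin{equation}\label{eq:scales}
\ell:=(v^2/N)^{2/5},\qquad n:=v^{6/5}N^{2/5},\qquad\text{so that}\qquad v^2=n\ell,\quad n=N\ell^{3/2}.
\end{equation}
We assume throughout that $N^{-1/3}\ll v\ll N^{1/2}$. Equivalently, $n\to\infty$ and $\ell\to0$.

Let $\Theta(\xi)=\xi$ for $\xi\le0$ and $\Theta(\xi)=\log(1+\xi)$ for $\xi\ge0$. Let $\cM$ be the space of nonincreasing functions $X$ on $(0,\infty)$, identified if they agree a.e., such that $\Theta(X)$ is integrable on bounded intervals. It is complete and separable for the metric
\[
\sum_{m\ge1}2^{-m}\rho_m(X,X'),\qquad \rho_m(X,X'):=1\wedge\int_{m-1}^m|\Theta(X)-\Theta(X')|\,\d s .
\]
Convergence in $\cM$ implies convergence at each continuity point of the limit.

We next define the limiting object. Let $W$ be a standard Brownian motion. For $U$ of bounded variation and bounded support we put $\int U\,\d W:=-\int W\,\d U$. Let
\[
a(s):=-(3\pi s/2)^{2/3},\qquad \Phi(r):=r-1-\log r\ge0 .
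\]
For $B>0$, let $X^B$ be the minimizer of
\begin{equation}\label{eq:func}
\mathcal I(X):=\int_0^\infty\!\!\int_0^\infty\Phi\Big(\frac{X(s)-X(t)}{a(s)-a(t)}\Big)\d s\,\d t-\int(X-a)\,\d W
\end{equation}
among nonincreasing functions with $X\le B$ and $X=a$ on $(B,\infty)$. It exists and is unique by Lemma \ref{lem:gamma}. Finally, $\Wb$ denotes the least concave majorant of $W$ on $[0,\infty)$.

\begin{thm}\label{thm:layer}
As $B\to\infty$, $X^B$ converges in probability in $\cM$ to a random function $X$. The profile
\[
X_N(s):=\frac{x_{\lceil sn\rceil\wedge N}-2}{\ell}
\]
converges in law to $X$. Moreover, $X(s)-a(s)\to0$ in probability as $s\to\infty$, and $\eps X(\eps\,\cdot)\to\frac14(\Wb')^2$ in law as $\eps\to0$.
\end{thm}

\begin{cor}\label{cor:wings}
Let $N_+=\#\{i:x_i>2\}$. Then $N_+/n$ and $n/N_+$ are bounded in probability, and $\E N_+\asymp n$.
\end{cor}

The next two results concern labels much smaller than $n$.

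\begin{thm}\label{thm:mid}
Let $\max\{1,v^2\}\ll k\ll n$. Then $s\mapsto kv^{-2}(x_{\lceil sk\rceil\wedge N}-2)$ converges in law in $\cM$ to $\frac14(\Wb')^2$. In particular, for integer $k$,
\[
\frac{4k}{v^2}(x_k-2)\to\Wb'(1)^2\quad\text{in law}.
\]
\end{thm}

Let $g(u)=\sqrt{u^2-4}$ for $u\ge2$ and $g(u)=0$ for $u<2$. For an integer $K$, let $z^K$ be the stationary process in the cone $\mathcal K=\{p_1\ge\dots\ge p_K\ge2\}$ which solves
\begin{equation}\label{eq:z}
\sum_{i\le K}\big(\dot z_i+g(z_i)-v\sigma_i\big)(z_i-p_i)\le0\qquad\text{for all }p\in\mathcal K\text{ and a.e. }t.
\end{equation}
These are particles with velocities $v\sigma_i-g(z_i)$ which interact only by pushing each other on contact. Equation \eqref{eq:z} is a gradient flow of a convex function with a locally square integrable force, so it has absolutely continuous solutions \cite[Th\'eor\`eme 3.6]{Brezis}. Since $g'\ge1$ on $(2,\infty)$, solutions contract at rate one, and there is a unique stationary one.

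\begin{thm}\label{thm:top}
Let $v$ and $i$ be fixed. The limit $z_i=\lim_{K\to\infty}z_i^K(0)$ exists in probability, and $x_i\to z_i$ in probability as $N\to\infty$. We have $\P(z_1>2)>0$. If $\theta=0$, then $z_i=(4+v^2m_i^2)^{1/2}$, where $m_i$ is the slope on $(i-1,i)$ of the least concave majorant of $(S_j)_{j\ge0}$. In particular $m_1=\sup_{j\ge1}S_j/j$.
\end{thm}

\noindent{\bf Remark.}
\begin{enumerate}
\item For fixed $v$ the wings have mean weight of order $N^{-3/5}$.
\item The slope $\Wb'(1)$ is positive, with density $4\E(Z-u)_+$ at $u>0$, where $Z$ is a standard Gaussian \cite{Groeneboom,OP}. Hence $X$ is not deterministic and $X(0+)=\infty$.
\item The limits in Theorems \ref{thm:layer} and \ref{thm:mid} do not involve $\theta$ or the law of $\sigma$. The limit in Theorem \ref{thm:top} is built from the noise processes themselves.
\item We do not treat the crossover $v\asymp N^{-1/3}$, nor an additional thermal noise.
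\end{enumerate}

\subsection{Equilibrium positions}
For $v=0$ the fixed point of \eqref{eq:model} is given by the zeros $\gamma_1>\dots>\gamma_N$ of $\mathrm{He}_N(\sqrt N u)$. They are symmetric about $0$, and the classical estimates for Hermite zeros \cite[Chapters VI and VIII]{Szego} give
\begin{equation}\label{eq:hermite}
2-|\gamma_i|\asymp(\hi/N)^{2/3},\qquad\gamma_i-\gamma_{i+1}\le CN^{-2/3}\hi^{-1/3},\qquad\frac{\gamma_{\lceil sn\rceil}-2}{\ell}\to a(s)\quad(s>0).
\end{equation}
Let $m(u)=N^{-1}\sum_j(u-\gamma_j)^{-1}$. The Hermite equation reads $(u-2m)^2=u^2-4-4m'/N$. For $u\ge2$ we have $0<-m'(u)\le CN^{1/3}$ by \eqref{eq:hermite}. So $u-2m$ does not vanish there, and
\begin{equation}\label{eq:m}
g(u)\le u-2m(u)\le g(u)+CN^{-1/3},\qquad u\ge2.
\end{equation}

\section{Coupling and localization}\label{sec:loc}

\subsection{Auxiliary dynamics}\label{sec:aux}
Fix a smooth convex function $V$ on $(-\infty,1)$ which vanishes on $(-\infty,1-1/N]$ and tends to $\infty$ at $1$. For $d\in(0,\infty]$ let
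\[
H_d(x):=\frac12\sum_ix_i^2-\frac1N\sum_{i\ne j}\log|x_i-x_j|+V\Big(\frac{x_1-2}{d}\Big)+V\Big(\frac{-2-x_N}{d}\Big).
\]
The last two terms are walls at $\pm(2+d)$, and they vanish if $d=\infty$. Given $K\ge1$, we call the labels with $\hi\le K$ \emph{free} and the others \emph{frozen}. We define $x^{K,d}$ as the stationary ordered solution of
\begin{equation}\label{eq:aux}
\dot x_i=-\partial_iH_d(x)+v\sigma_i\quad(\hi\le K),\qquad x_j=\gamma_j\quad(\hj>K).
\end{equation}
The original process is $x^{K,\infty}$ for any $K\ge N$.

To construct $x^{K,d}$, note that $H_d$ has Hessian at least $1$, is minimal at $\gamma$, and blows up at the boundary of its domain. Along \eqref{eq:aux}, the quantity $h=H_d(x)-H_d(\gamma)$ therefore satisfies $\dot h\le-h+\frac12v^2\sum_{i\le N}\sigma_i^2$. Two solutions approach each other at rate one. It follows that the solutions started from $\gamma$ at time $-T$ converge, as $T\to\infty$, to the unique stationary solution, and that it has finite moments.

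Set $\ell_K:=(K/N)^{2/3}$. The ordering and the walls imply
\begin{equation}\label{eq:range}
|x_i^{K,d}-\gamma_i|\le C(d+\ell_K).
\end{equation}
The trap and the frozen particles exert the force $-G_K$ on a free particle, where
\[
G_K(u):=u-\frac2N\sum_{\hj>K}\frac1{u-\gamma_j}.
\]
By \eqref{eq:m}, $G_K\ge g$ on $[2,\infty)$. For $u$ to the right of all frozen particles,
\begin{equation}\label{eq:Gprime}
G_K'(u)\ge\max\big\{1,\;c\,(\ell_K+(u-2)_+)^{-1/2}\big\}.
\end{equation}
Indeed, let $\delta=\ell_K+(u-2)_+$. If $\delta\ge c$ there is nothing to prove. Otherwise, with $J=\lceil N\delta^{3/2}\rceil\ge K$, the particles $J<j\le2J$ are frozen and lie within $C\delta$ of $u$.

\subsection{Coupling}
All the processes $x^{K,d}$ use the same noise. If $x,x'$ are two of them with the same $d$, and $i$ is free in both, then $u=x-x'$ satisfies
\begin{equation}\label{eq:parab}
\dot u_i=-(1+V_i)u_i+\sum_{j\ne i}B_{ij}(u_j-u_i),\qquad B_{ij}=\frac2{N(x_i-x_j)(x'_i-x'_j)}>0.
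\end{equation}
Here $V_i\ge0$ comes from the walls. The maximum principle and \eqref{eq:range} give the following.

\begin{lem}\label{lem:max}
For $K\le K'$, $d<\infty$ and $T>0$,
\[
\max_i|x_i^{K',d}-x_i^{K,d}|\le\sup_{-T\le t\le0}\max_{\hj>K}|x_j^{K',d}(t)-\gamma_j|+C(d+\ell_{K'})e^{-T}.
\]
\end{lem}

\subsection{Effect of the walls}
Let $M_b(t):=\max_{j\ge0}(vS_j(t)-bj)$. Given $K$ and $D\ge64\ell_K$, put $\zeta=e^{-D/(4\ell_K)}$ and
\[
\psi(u):=\Big(\min\big\{1,e^{(u-2-D/2)/\ell_K}\big\}-\zeta\Big)_+,\qquad\Psi(u):=\int_{-\infty}^u\psi .
\]

\begin{lem}\label{lem:wall}
Let $d\ge D\ge64\ell_K$ and $x=x^{K,d}$. Let $\Pi\ge0$ be the size of the force of the upper wall. Then
\[
\frac{\d}{\d t}\sum_i\Psi(x_i)+\frac{\sqrt D}4\sum_i\psi(x_i)+\frac\Pi2\le M_{\sqrt D/4}+8\zeta K\ell_K^{1/2}.
\]
\end{lem}
\begin{proof}
Write $\psi_i=\psi(x_i)$. We bound the contributions to $\sum\psi_i\dot x_i$ in turn. On the support of $\psi$ we have $u\ge2+D/4$, so $G_K\ge g\ge\sqrt D$ there. The upper wall acts only where $\psi=1-\zeta$, and the lower wall only where $\psi=0$. Since $\log(\psi+\zeta)$ is $\ell_K^{-1}$-Lipschitz, the interaction among free particles contributes
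\[
\frac2N\sum_{i<j\text{ free}}\frac{\psi_i-\psi_j}{x_i-x_j}\le\frac{4K}{N\ell_K}\sum_{i\text{ free}}(\psi_i+\zeta)\le\frac{\sqrt D}2\sum_i\psi_i+8\zeta K\ell_K^{1/2}.
\]
Finally, $\psi_i\in[0,1]$ is nonincreasing in $i$. Summation by parts gives $\sum_i(v\sigma_i-\sqrt D/4)\psi_i\le M_{\sqrt D/4}$.
\end{proof}

\begin{lem}\label{lem:l1}
If $d,d'\ge D\ge64\ell_K$, then
\[
\E\sum_{\hi\le K}\big|G_K(x_i^{K,d})-G_K(x_i^{K,d'})\big|\le C\big(v^2D^{-1/2}+\zeta K\ell_K^{1/2}\big).
\]
\end{lem}
\begin{proof}
By stationarity, Lemma \ref{lem:wall} and \eqref{eq:A2}, the right side bounds $\E\Pi$. By symmetry it bounds the mean force of each of the four walls. Now differentiate $\sum_i|x_i^{K,d}-x_i^{K,d'}|$. The noise cancels. The interaction among free particles has the form in \eqref{eq:parab}, so its contribution is nonpositive. Since $G_K$ is increasing on either side of the frozen particles, it contributes minus the sum in the statement. The walls contribute at most the sum of their forces. Take expectations and use stationarity.
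\end{proof}

\subsection{Localization to the edge}
We introduce a scale parameter $R$ and set
\[
\om:=\frac1{100},\qquad K_R:=nR^{3/2},\qquad d_R:=\ell R^{1+\om},\qquad\text{so that}\quad\ell_{K_R}=\ell R.
\]
The following estimate is proved in Section \ref{sec:energy}. Its constants are uniform in $N$, $v$ and $R$.

\begin{prop}\label{prop:rig}
There is $R_0$ such that, if $R\ge R_0$ and $K_R\le3N$, then with probability at least $1-CR^{-3}$,
\[
|x_j^{K_R,d_R}(t)-\gamma_j|\le C\ell R^{-\om}\qquad\text{for all }t\in[-R,0]\text{ and }\hj>K_R/3.
\]
\end{prop}

For $L>0$ let $\Theta_L(u):=L\,\Theta((u-2)/L)$. This is a $1$-Lipschitz function.

\begin{prop}\label{prop:loc}
Let $R\ge R_0$, $K_R<N$, $d\ge d_R$ and $L>0$. There are random variables $e_i\ge0$ such that, with probability at least $1-CR^{-3}$,
\[
|\Theta_L(x_i)-\Theta_L(x_i^{K_R,d})|\le C\ell R^{-\om}+e_i\quad(i\le N/2),\qquad\text{and}\qquad\E\sum_{i\le N/2}e_i\le Cv^2\Big(\frac{\ell R+L}{d_R}\Big)^{1/2}.
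\]
\end{prop}
\begin{proof}
Let $K(m)$ and $d(m)$ be the values of $K_R$ and $d_R$ at scale $2^mR$. Let $m_*$ be the first $m$ with $K(m)\ge N$, so that $K(m_*)\le3N$. We pass from $x=x^{K(m_*),\infty}$ to $x^{K(0),d}$ by alternating two kinds of steps.

In the first kind we keep $K=K(m)$ and move the wall to $d(m)$, or to $d$ if $m=0$. Lemma \ref{lem:l1} applies with $D=d(m)$, and its term containing $\zeta$ is at most $Cv^2d(m)^{-1/2}$. By \eqref{eq:Gprime} we have $\Theta_L'\le C(\ell_K+L)^{1/2}G_K'$. So the changes of $\Theta_L(x_i)$, $i\le N/2$, have expected absolute sum at most $Cv^2((2^m\ell R+L)/d(m))^{1/2}$. We let $e_i$ be the sum of these absolute changes over $m$.

In the second kind we pass from $x^{K(m),d(m)}$ to $x^{K(m-1),d(m)}$. Since $K(m-1)>K(m)/3$, Proposition \ref{prop:rig} and Lemma \ref{lem:max} with $T=2^mR$ apply. They show that no particle moves by more than $C\ell(2^mR)^{-\om}$, except with probability $C(2^mR)^{-3}$. All these bounds are geometric in $m$.
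\end{proof}

\section{Energy estimate}\label{sec:energy}

In this section $K=K_R\le3N$, $x=x^{K,d_R}$, and $R$ is larger than a suitable constant. Note that $\ell R\le C$. With $r_i:=(\hi/n)^{2/3}$, \eqref{eq:hermite} becomes
\begin{equation}\label{eq:gaps}
2-|\gamma_i|\asymp\ell r_i,\qquad\gamma_i-\gamma_{i+1}\le\frac{C\ell}{n\sqrt{r_i}},
\end{equation}
and $r_i\le R$ for free labels. The model is invariant under $(x_i,\sigma_i)\mapsto(-x_{N+1-i},-\sigma_{N+1-i})$, so it suffices to bound $x_j-\gamma_j$ from above.

\subsection{A supersolution}
Let $\alpha=\ell R^{1/2}$, $E=2+\alpha$ and $Q=\alpha^2R^{-\om}$. Define
\[
\Lambda(u):=u+\frac Q{E-u}+\frac Q{E+u},\qquad y_i:=\Lambda(\gamma_i).
\]
On $[-2,2]$ we have $\frac12\le\Lambda'\le2$ and $0<\Lambda(u)-u\le2\alpha R^{-\om}$. So $y$ is ordered, and its gaps obey the bound in \eqref{eq:gaps}.

\begin{lem}\label{lem:barrier}
For every $i$,
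\[
\mu_i:=y_i-\frac2N\sum_{j\ne i}\frac1{y_i-y_j}\ge c\sqrt\ell\,\frac{R^{5/4-\om}}{(R^{1/2}+r_i)^2}.
\]
\end{lem}
\begin{proof}
The equation $\Lambda(b)=y_i$ is the cubic $(y_i-b)(E^2-b^2)=2QE$. One root is $\gamma_i$. Checking signs gives two more, $b_+\in(E,E+\alpha)$ and $b_-\in(-E,-E+\alpha/4)$. At any root, $\Lambda'(b)=1+b(y_i-b)^2/(QE)$. Hence
\[
0<\pm\Lambda'(b_\pm)\le C(E\mp\gamma_i)^2/Q .
\]
Summing over the three roots, partial fractions give
\[
\frac1{y_i-\Lambda(u)}=\sum_b\frac1{\Lambda'(b)(b-u)},\qquad y_i=\sum_b\frac b{\Lambda'(b)} .
\]
The second identity follows by expanding the first at $u=\infty$. Therefore
\[
\mu_i=\sum_b\frac1{\Lambda'(b)}\Big(b-\frac2N\sum_{j\ne i}\frac1{b-\gamma_j}\Big).
\]
The bracket vanishes at $b=\gamma_i$. By \eqref{eq:m} and symmetry, it is at least $\sqrt\alpha$ at $b_+$ and at most $-\sqrt\alpha$ at $b_-$. Both remaining terms are positive, and so $\mu_i\ge cQ\sqrt\alpha/(E-|\gamma_i|)^2$. Now use \eqref{eq:gaps}.
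\end{proof}

\subsection{The noise as a flux}
Let $\lambda=\ell R^{-\om}$, $\lambda_0=\ell R^{-2\om}$ and, in this section, $\zeta=e^{-\lambda/\lambda_0}=e^{-R^\om}$. Define
\[
f(w):=\Big(\min\big\{1,e^{(w-2\lambda)/\lambda_0}\big\}-\zeta\Big)_+,\qquad w_i:=x_i-y_i,\qquad f_i:=f(w_i).
\]
The function $f$ is nondecreasing, vanishes for $w\le\lambda$, and equals $1-\zeta$ for $w\ge2\lambda$. Also
\begin{equation}\label{eq:loglip}
|f_i-f_j|\le(\max\{f_i,f_j\}+\zeta)\,|w_i-w_j|/\lambda_0 .
\end{equation}
We need to control
\[
\cN:=v\sum_{\hi\le K}\sigma_if_i+\frac2N\sum_{i<j\text{ free}}\Big(\frac1{x_i-x_j}-\frac1{y_i-y_j}\Big)(f_i-f_j).
\]
Every term of the second sum is nonpositive. Split the free labels into an upper half, $i\le\lceil N/2\rceil$, and a lower half. Let $h:=nR^{-1/4}$.

\begin{lem}\label{lem:noise}
Suppose that at a given time
\begin{equation}\label{eq:disc}
\Big|\sum_{i\in I}\sigma_i\Big|\le R^\om\sqrt{|I|+h}
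\end{equation}
for every interval $I$ contained in one of the two halves. Then at that time
\[
\cN\le\sum_{\hi\le K}\eps_i(f_i+\zeta)+Cn\sqrt\ell\,R^{\om-1/8},
\]
where
\[
\eps_i:=C\sqrt\ell\,\Big(R^{1/8+\om}\1_{\{r_i\le R^{1/3}\}}+R^{3\om-1/8}r_i^{-1/2}\1_{\{r_i>R^{-1/6}\}}\Big).
\]
\end{lem}
\begin{proof}
We discard the pairs lying in different halves and treat the upper half. The lower half is handled in the same way. The upper half has at least $K/7$ labels. Divide it into $J_1=\{i\le nR^{1/2}\}$, where $r_i\le R^{1/3}$, and its complement $J_2$.

Split each of these intervals recursively into two intervals whose sizes differ by at most one, stopping when the size is at most $\max\{1,h\}$. We obtain two binary trees of depth at most $C\log R$, all of whose intervals have size at least $h/3$. Let $\sigma_I$ be the average of $\sigma$ over $I$. By \eqref{eq:disc}, $|\sigma_I|\le CR^\om|I|^{-1/2}$ for each interval in the trees. Let $\bar\sigma_i=\sigma_I$, where $I$ is the leaf containing $i$.

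\emph{Small scales.} The partial sums of $\sigma_i-\bar\sigma_i$ vanish at the end of each leaf and are bounded by $CR^\om\sqrt h$. With $P=CvR^\om\sqrt h=Cn\sqrt\ell R^{\om-1/8}$, summation by parts gives
\[
v\sum_i(\sigma_i-\bar\sigma_i)f_i\le P\sum_i|f_i-f_{i-1}|\le P+2P\sum_i(f_i-f_{i-1})_+ .
\]
Since $x$ is ordered, $w_i-w_{i-1}\le y_{i-1}-y_i$. Thus $(f_i-f_{i-1})_+\le(f_i+\zeta)(y_{i-1}-y_i)/\lambda_0$. The gaps with $r_i\le R^{-1/6}$ add up to at most $C\ell R^{-1/6}\le C\lambda_0$, so they contribute $CP$. For the others, \eqref{eq:gaps} gives $P(y_{i-1}-y_i)/\lambda_0\le C\sqrt\ell R^{3\om-1/8}r_i^{-1/2}$.

\emph{Large scales in $J_1$.} Here we use the direct bound $v|\bar\sigma_i|\le CvR^\om h^{-1/2}=C\sqrt\ell R^{1/8+\om}$.

\emph{Large scales in $J_2$.} For an interval $I$ with children $I'<I''$, put $q_I=(\sigma_{I'}-\sigma_{I''})/|I|$. Then $|q_I|\le CR^\om|I|^{-3/2}$. Since $\sigma_{I'}-\sigma_I=|I''|q_I$ and $\sigma_{I''}-\sigma_I=-|I'|q_I$,
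\[
\sum_{i\in J_2}\bar\sigma_if_i=\sigma_{J_2}\sum_{i\in J_2}f_i+\sum_I\sum_{i\in I',\,j\in I''}q_I(f_i-f_j).
\]
The coefficient $v|\sigma_{J_2}|\le C\sqrt\ell R^{\om-3/4}$ is covered by $\eps_i$, because $r_i\le R$.

Each pair $i<j$ occurs at most once in the double sum. We combine it with the corresponding interaction term in $\cN$. Write $\rho=x_i-x_j$, $\rho_0=y_i-y_j$ and $\eta=vNq_I\rho_0/2$. The combined term is
\begin{equation}\label{eq:pair}
\frac2N\Big(\frac1\rho-\frac{1-\eta}{\rho_0}\Big)(f_i-f_j).
\end{equation}
Let $r_I=\max_{k\in I}r_k>R^{1/3}$. Summing the gaps in \eqref{eq:gaps} gives $\rho_0\le C|I|\ell/(n\sqrt{r_I})$. Hence
\[
|\eta|\le CR^\om\Big(\frac n{|I|r_I}\Big)^{1/2}\le CR^{\om+1/8-1/6}\le\frac12 .
\]
Now $f_i-f_j$ vanishes or has the sign of $w_i-w_j=\rho-\rho_0$. So \eqref{eq:pair} can be positive only if $\rho$ lies between $\rho_0$ and $\rho_0/(1-\eta)$. In that case the factor in front of $f_i-f_j$ has size at most $v|q_I|$, and $|\rho-\rho_0|\le2|\eta|\rho_0$. By \eqref{eq:loglip}, the term \eqref{eq:pair} is at most
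\[
\frac{v^2Nq_I^2\rho_0^2}{\lambda_0}(f_i+f_j+2\zeta)\le\frac{C\sqrt\ell R^{4\om}}{|I|r_I}(f_i+f_j+2\zeta).
\]
After summing over pairs and over the tree, the coefficient of $f_i+\zeta$ is at most $C\sqrt\ell R^{4\om}r_i^{-1}\log R$. This is covered by $\eps_i$, since $r_i>R^{1/3}$ and $\om<1/24$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rig}}
By Lemma \ref{lem:A}, with probability at least $1-CR^{-3}$ the bound \eqref{eq:disc} holds at all times in $[-2R,0]$. We work on this event. Let $F(w)=\int_{-\infty}^wf$ and $Y=\sum_iF(w_i)$. Frozen labels have $w_j<0$ and do not contribute to $Y$. For a free label,
\[
\dot w_i=-w_i-\mu_i+v\sigma_i-\frac2N\sum_{j\ne i}\frac{w_i-w_j}{(x_i-x_j)(y_i-y_j)}+\text{wall force}.
\]
The upper wall only decreases $Y$. The lower wall acts only when $w_N<0$.

Suppose that $f_i>0$. Then every frozen $j$ gives a negative term. If $K\le N/5$, we keep the frozen labels with $K<\hj\le2K$ on the same side as $i$. For them $|x_i-x_j|\le Cd_R$ and $|y_i-y_j|\le C\ell R$, so together they give at most $-2\kappa w_i$, where
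\[
\kappa:=c\,(\ell R)^{-1/2}R^{-\om}\ge cR^{-\om}.
\]
If $K>N/5$, the term $-w_i$ gives the same bound. Since $F(w)\le wf(w)$, and $w_i\ge\lambda$ when $f_i>0$, we obtain
\[
\dot Y\le-\kappa Y-\sum_{\hi\le K}(\mu_i+\kappa\lambda)f_i+\cN .
\]
By Lemma \ref{lem:barrier},
\[
\mu_i+\kappa\lambda\ge c\sqrt\ell\,R^{-2\om}\Big(\frac{R^{5/4}}{(R^{1/2}+r_i)^2}+R^{-1/2}\Big).
\]
The bracket is at least $\frac14R^{1/4}$ if $r_i\le R^{1/2}$. It is at least $\frac14R^{-1/16}r_i^{-1/2}$ if $r_i\ge R^{-1/6}$, as one sees by using the first term for $r_i\le R^{7/8}$ and the second otherwise. Because $5\om<1/16$, it follows that $\mu_i+\kappa\lambda\ge\eps_i$. The sum $\zeta\sum_i\eps_i$ is at most $n\sqrt\ell$ times a quantity which decays faster than any power of $R$. Lemma \ref{lem:noise} now yields
\[
\dot Y\le-\kappa Y+Cn\sqrt\ell\,R^{\om-1/8}.
\]
By \eqref{eq:range}, $Y(-2R)\le Cn\ell R^3$. Hence
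\begin{equation}\label{eq:Y}
Y(t)\le Cn\ell R^{3/8+2\om},\qquad-R\le t\le0.
\end{equation}

Suppose that $w_j\ge4\lambda$ for some $j$ with $\hj>K/3$. By the ordering and \eqref{eq:gaps}, $w_i\ge w_j-(y_i-y_j)\ge3\lambda$ whenever $0\le j-i\le cnR^{1/2-\om}$. As $F(3\lambda)\ge\lambda/2$, this gives $Y\ge cn\ell R^{1/2-2\om}$, contradicting \eqref{eq:Y}. So $x_j\le y_j+4\lambda$ for all such $j$. For these labels we also have $y_j-\gamma_j\le CQ/(\ell R)=C\ell R^{-\om}$. \qed

\section{Analysis of the edge layer}\label{sec:layer}

\subsection{Adiabatic approximation}
The following lemma will be applied at two different scales.

\begin{lem}\label{lem:adia}
Fix $A,B>0$. Let $1\ll k\le n$, $L=v^2/k\ll1$ and $K=Bk$, and let $x=(x_i^{K,AL})_{i\le K}$. Let $\cP$ be a set of nonincreasing vectors with entries $2+O(L)$. Let $\cE\ge0$ be such that
\[
\cE_t(p):=\cE(p)-v\sum_{i\le K}\sigma_i(t)(p_i-2)
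\]
has a unique minimizer on $\cP$. Suppose that for all $p\in\cP$, with a deterministic error uniform in $p$,
\begin{equation}\label{eq:evi}
\frac12\frac{\d}{\d t}|x-p|^2\le\cE_t(p)-\cE_t(x)+o(kL^{3/2}).
\end{equation}
Then $\E\big[\cE_0(x(0))-\min_\cP\cE_0\big]\le o(kL^{3/2})$.
\end{lem}
\begin{proof}
By summation by parts and \eqref{eq:A3},
\[
\E\sup_\cP|\cE_t-\cE_0|\le CvL\,\E\max_{j\le K}|S_j(t)-S_j(0)|\le CkL^{3/2}\sqrt t.
\]
Take $p$ to be the minimizer of $\cE_0$, and average \eqref{eq:evi} over $[0,\tau]$ with $\tau=L^{1/4}$. We have $|x-p|^2\le CkL^2$, and the process $\cE_t(x(t))-\min_\cP\cE_t$ is stationary. Its mean is therefore at most $CkL^2/\tau+CkL^{3/2}\sqrt\tau+o(kL^{3/2})$.
\end{proof}

\subsection{Convergence of minimizers}
Fix $B$, and let $K=Bn$ and $d=B\ell$. Let $\cP$ be the set of vectors with $2+d>p_1>\dots>p_K>\gamma_{K+1}$, extended by $p_j=\gamma_j$ for $j>K$. Let $\cE(p)=H_d(p)-H_d(\gamma)$, and write $u=p-\gamma$. The equilibrium equations for $\gamma$ give
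\[
\cE(p)=\frac1N\sum_{i\ne j}\Phi\Big(\frac{p_i-p_j}{\gamma_i-\gamma_j}\Big)+\frac12\sum_iu_i^2+V\Big(\frac{p_1-2}d\Big).
\]
Let $W_N$ be the linear interpolation of $W_N(j/n)=S_j(0)/\sqrt n$, and put $U_N(s)=u_{\lceil sn\rceil}/\ell$. Note that $n^2/N=v\sqrt n\,\ell=n\ell^{3/2}$. Up to a constant independent of $p$, the function $\cE_0/(n\ell^{3/2})$ equals
\begin{equation}\label{eq:IN}
\mathcal I_N(p)=\frac1{n^2}\sum_{i\ne j}\Phi\Big(\frac{p_i-p_j}{\gamma_i-\gamma_j}\Big)+\int W_N\,\d U_N+\frac{V((p_1-2)/d)}{n\ell^{3/2}}+O(\sqrt\ell).
\end{equation}
The next lemma is deterministic.

\begin{lem}\label{lem:gamma}
Let $W$ be continuous with $W(0)=0$. Then \eqref{eq:func} has a unique minimizer $X^B$, which depends continuously on $W$. If $W_N\to W$ locally uniformly and $p^N\in\cP$ satisfies $\mathcal I_N(p^N)\le\min_\cP\mathcal I_N+o(1)$, then $(p^N_{\lceil sn\rceil}-2)/\ell\to X^B(s)$ for a.e.\ $s$.
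\end{lem}
\begin{proof}
Admissible functions are monotone and uniformly bounded on $(0,B]$, so they are compact for a.e.\ convergence. The first term of $\mathcal I$ is lower semicontinuous by Fatou's lemma. The second is jointly continuous in $X$ and $W$, because the measures $\d(X-a)$ have bounded mass and $W(0)=0$. We have $\mathcal I(a)=0$. The functional is strictly convex where it is finite, as one sees from the pairs $s<B<t$. This proves the first assertion.

The same arguments, with \eqref{eq:hermite}, show that every subsequential limit $X$ of the profiles of $p^N$ is admissible, and that $\mathcal I(X)\le\liminf\mathcal I_N(p^N)$ along the subsequence. It remains to show that $\limsup\min_\cP\mathcal I_N\le\mathcal I(X^B)$.

For $0<\eps<1$ let $X=(1-\eps)X^B+\eps a$. By convexity, $\mathcal I(X)\le(1-\eps)\mathcal I(X^B)$. Write $X=a+\chi\circ a$, where $\chi$ is a function of bounded variation on $(-\infty,0)$. It vanishes below $a(B)$, and its difference quotients are at least $\eps-1$. Let $\chi_\delta$ be the convolution of $\chi$ with a smooth probability density supported in $[\delta/2,\delta]$. It is smooth on $(-\infty,0]$, vanishes below $a(B)+\delta/2$, and obeys the same bound on difference quotients. For small $\delta$ we have $\xi+\chi_\delta(\xi)\le(1-\eps/2)B$ for all $\xi\le0$.

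The difference quotient of $\chi$ is locally integrable on $(-\infty,0]^2$, and that of $\chi_\delta$ is an average of its translates. So the latter converges to the former in $L^1_{\rm loc}$. The function $\Phi$ is Lipschitz on $[\eps,\infty)$. The integrand in \eqref{eq:func} vanishes if $s,t>B$, and is $O(t^{-4/3})$ if $s\le B$ and $t$ is large. Hence $\mathcal I(a+\chi_\delta\circ a)\to\mathcal I(X)$ as $\delta\to0$.

Finally, let $p_i=\gamma_i+\ell\chi_\delta((\gamma_i-2)/\ell)$. For large $N$ this vector lies in $\cP$ and has no wall energy. The summands in \eqref{eq:IN} are bounded and have the same decay as above. By \eqref{eq:hermite} and dominated convergence, $\mathcal I_N(p)\to\mathcal I(a+\chi_\delta\circ a)$. Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:layer} and Corollary \ref{cor:wings}}
Let $X_N^B$ be the profile of $x^{Bn,B\ell}$, defined in the same way as $X_N$. The upper free particles of this process satisfy $\dot x=-\nabla\cE_t(x)+O(\ell)$ coordinatewise. The error comes from the displacement of the lower free particles. By convexity, \eqref{eq:evi} holds with $k=n$ and $L=\ell$. Since $x(0)\in\cP$, Lemma \ref{lem:adia} shows that $\mathcal I_N(x(0))-\min_\cP\mathcal I_N\to0$ in probability. Donsker's theorem, Skorokhod's representation and Lemma \ref{lem:gamma} now give
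\[
(X_N^B,X_N^{B'})\to(X^B,X^{B'})\quad\text{in law},
\]
for any $B,B'$, with the same Brownian motion in both limits.

Apply Proposition \ref{prop:loc} with $R=B^{2/3}$, $d=B\ell$ and $L=\ell$. For large $B$ it gives, uniformly in $m$,
\begin{equation}\label{eq:cauchy}
\limsup_{N\to\infty}\E\rho_m(X_N,X_N^B)\le CB^{-\om/3}.
\end{equation}
It follows that $\E\rho_m(X^B,X^{B'})\le CB^{-\om/3}$ for $B'>B$. So $X^B$ converges in probability to some $X$, and \eqref{eq:cauchy} implies $X_N\to X$ in law \cite[Theorem 3.2]{Bil}.

Taking $B=m-1$ we get $\E\rho_m(X,a)\to0$ as $m\to\infty$. Since $X$ is monotone and $a(m-1)-a(m)\to0$, this shows that $X(s)-a(s)\to0$ in probability.

The behavior at $0$ follows from Theorem \ref{thm:mid}, which is proved independently in the next section. Take $v=1$ and any sequence $\eps_j\to0$. Choose $N_j$ so large that $k_j=\eps_jn(N_j)\ge j$ and that the laws of $\eps_jX_{N_j}(\eps_j\,\cdot)$ and $\eps_jX(\eps_j\,\cdot)$ are within $1/j$ in the Prokhorov metric. The first of these functions is the profile in Theorem \ref{thm:mid} with $k=k_j$. This completes the proof of Theorem \ref{thm:layer}.

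For the corollary, $X(0+)=\infty$ implies that $n/N_+$ is bounded in probability, and hence that $\E N_+\ge cn$. For the upper bound, let $R\ge R_0$ with $K_R\le N/4$, and suppose that $N_+\ge2K_R$. For $K_R<i\le2K_R$ we then have $x_i>2$, while $x_i^{K_R,d_R}=\gamma_i\le2-c\ell R$. On the event of Proposition \ref{prop:loc} with $L=\ell$, and for large $R$, this forces $\sum e_i\ge cv^2R^{5/2}$. By Markov's inequality, $\P(N_+\ge2K_R)\le CR^{-5/2}$. Since $N_+\le N$, we conclude that $\P(N_+\ge un)\le Cu^{-5/3}$ for all $u>0$. This bound is integrable at infinity. \qed

\section{Analysis of the outliers}\label{sec:out}

In this section $k\ll n$ and $L=v^2/k\le1$, and $k$ is bounded below by a positive constant.

\subsection{A second localization}

\begin{prop}\label{prop:loc2}
For each fixed $m$,
\[
\lim_{A\to\infty}\limsup_{B\to\infty}\limsup_{N\to\infty}\E\Big[1\wedge\frac1{v^2}\sum_{i\le mk}\big|\Theta_L(x_i)-\Theta_L(x_i^{Bk,AL})\big|\Big]=0.
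\]
\end{prop}
\begin{proof}
Define $R$ by $d_R=AL$. Then $R\to\infty$ and $\ell R=ALR^{-\om}\ll L$, so $K_R\ll N$. By Proposition \ref{prop:loc}, replacing $x$ by $x'=x^{K_R,AL}$ changes the expectation by at most $CA^{-1/2}+o(1)$.

Fix $\eta\in(0,1)$ and $T\ge1$. Apply Lemma \ref{lem:wall} to $x'$ with $D=\eta L$, and let $Z=\sum\Psi(x_i')$. We have $\Psi(x'_i)\le AL\psi(x'_i)$. Also $\zeta=e^{-\eta R^\om/(4A)}$, so that $8\zeta K_R(\ell R)^{1/2}\le v^2/\sqrt L$ for large $N$. Hence
\[
\dot Z\le-\frac{\sqrt\eta}{4A\sqrt L}\,Z+M_{\sqrt{\eta L}/4}+\frac{v^2}{\sqrt L}.
\]
Integrate from $-\infty$, and use \eqref{eq:A2} on unit time intervals together with $L\le1$. This gives $\E\sup_{[-T,0]}Z\le C(\eta,A,T)v^2$.

If $x_j'\ge2+\eta L$ for some $j>Bk$, then $Z\ge Bk\eta L/4=B\eta v^2/4$. The probability that this happens at some time in $[-T,0]$ is therefore at most $C(\eta,A,T)/B$. In the other direction, $x'_j$ and $\gamma_j$ are both at least $2-o(L)$ for $j\le K_R$. The lower edge is symmetric. So, outside an event of probability $C(\eta,A,T)/B$, we have $|x_j'-\gamma_j|\le2\eta L$ on $[-T,0]$ for all $\hj>Bk$. By Lemma \ref{lem:max},
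\[
\max_i|x_i'-x_i^{Bk,AL}|\le2\eta L+CALe^{-T}.
\]
Let $N\to\infty$, then $B\to\infty$, then $\eta\to0$ and $T\to\infty$, and finally $A\to\infty$.
\end{proof}

\subsection{Reduction to contact interactions}

\begin{lem}\label{lem:vi}
Let $1\le K\ll N$ and $x=x^{K,d}$. If $2+d(1-1/N)\ge p_1\ge\dots\ge p_K\ge2$, then
\[
\sum_{i\le K}\big(\dot x_i+g(x_i)-v\sigma_i\big)(x_i-p_i)\le C\ell_K^{1/2}\sum_{i\le K}\big(|x_i-p_i|+\ell_K\big).
\]
\end{lem}
\begin{proof}
For $u>2$, \eqref{eq:m} gives $G_K(u)\le g(u)+CN^{-1/3}+4K/(N(u-2))$. Using this for $u\ge2+\ell_K$, and monotonicity below that point, we get $G_K\le g+C\ell_K^{1/2}$ everywhere to the right of the frozen particles. If $x_i>p_i$, then $x_i>2$ and $G_K(x_i)\ge g(x_i)$. In all cases,
\[
(g(x_i)-G_K(x_i))(x_i-p_i)\le C\ell_K^{1/2}|x_i-p_i|.
\]
The upper wall acts only when $x_1\ge p_1$, so its contribution is nonpositive. The lower free particles exert a force of size $O(K/N)$. The interaction among the upper ones contributes
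\[
\frac2N\sum_{i<j\le K}\Big(1-\frac{p_i-p_j}{x_i-x_j}\Big)\le\frac{K^2}N=K\ell_K^{3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:mid}}
Here $k\to\infty$ and $L\to0$. Fix $A,B$, and let $K=Bk$, $d=AL$ and $x=x^{K,d}$. Note that $\ell_K\ll L$. Let $\cP$ be the set of vectors $p$ in Lemma \ref{lem:vi}, and let $\cE(p)=\sum_{i\le K}\int_2^{p_i}g$. By Lemma \ref{lem:vi} and convexity, \eqref{eq:evi} holds, so Lemma \ref{lem:adia} applies.

Let $\tilde x\in\cP$ be obtained by truncating the entries of $x$ to $[2,2+d(1-1/N)]$. The vector $x-\tilde x$ is monotone and of size $o(L)$. Summation by parts then shows that $\E|\cE_0(x)-\cE_0(\tilde x)|=o(kL^{3/2})$. Hence $\tilde x$ minimizes $\cE_0$ up to an error which is $o(kL^{3/2})$ in probability.

Write $p_{\lceil sk\rceil}=2+LY(s)$, and use Donsker's theorem for $S_{\lceil sk\rceil}/\sqrt k$. In a Skorokhod representation, $\cE_0/(kL^{3/2})$ converges continuously to
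\[
\frac43\int_0^BY^{3/2}\,\d s-\int Y\,\d W .
\]
The limit is defined on the compact set of nonincreasing $Y$ with $0\le Y\le A$ and $Y=0$ on $(B,\infty)$. Every such $Y$ is an a.e.\ limit of profiles of vectors in $\cP$. So the profile of $x$ converges in law to the minimizer.

The minimizer is found as in isotonic regression \cite{BBBB}. Let $\Wb_B$ be the least concave majorant of $W$ on $[0,B]$. Integration by parts gives $\int Y\d W\le\int_0^BY\Wb_B'\,\d s$, with equality if $Y$ is constant on each interval where $W<\Wb_B$. The unique minimizer of $\frac43Y^{3/2}-Y\Wb_B'(s)$ over $Y\in[0,A]$ is
\[
Y(s)=\min\big\{A,\tfrac14(\Wb_B'(s))_+^2\big\}.
\]
This function is nonincreasing and is constant on those intervals. It is therefore the unique minimizer of the functional.

Almost surely, $\Wb_B=\Wb$ on any given bounded interval once $B$ is large, and $0<\Wb'(s)\le\Wb(s)/s$. So $Y\to\frac14(\Wb')^2$ in $\cM$ as $B\to\infty$ and then $A\to\infty$. Proposition \ref{prop:loc2} gives the first claim. By Brownian scaling, $\Wb'$ is almost surely continuous at $1$, which gives the second. \qed

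\subsection{Proof of Theorem \ref{thm:top}}
Take $k=v^2$ and $L=1$. For fixed $K$, Lemma \ref{lem:l1} and $G_K'\ge1$ give
\[
\limsup_{N\to\infty}\E|x_i^{K,A}-x_i^{K,\infty}|\le Cv^2A^{-1/2},
\]
with $C$ independent of $K$. Combined with Proposition \ref{prop:loc2}, this yields
\begin{equation}\label{eq:topcauchy}
\lim_{K\to\infty}\limsup_{N\to\infty}\E\big[1\wedge|\Theta_1(x_i)-\Theta_1(x_i^{K,\infty})|\big]=0.
\end{equation}

Now fix $K$, and write $x=(x_i^{K,\infty})_{i\le K}$ and $z=z^K$. Let $\tilde x_i=\max\{x_i,2\}$, so that $|x-\tilde x|\le C\ell_K$. Add the inequality of Lemma \ref{lem:vi} with $p=z$ to \eqref{eq:z} with $p=\tilde x$. Since $(g(x_i)-g(z_i))(x_i-z_i)\ge(\tilde x_i-z_i)^2$, Young's inequality gives
\[
\frac{\d}{\d t}|x-z|^2\le-\frac12|x-z|^2+C\ell_K\Big(1+\sum_{i\le K}|\dot z_i+g(z_i)-v\sigma_i|\Big).
\]
The last sum is locally integrable in time and does not depend on $N$, while $\ell_K\to0$. The maximum principle for $x^{K,\infty}-\gamma$ shows that
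\[
|x_i(t)-\gamma_i|\le v\int_0^\infty e^{-s}\max_{\hj\le K}|\sigma_j(t-s)|\,\d s,
\]
so $x(t)$ is tight uniformly in $N$ and $t$. Integrating over $[-T,0]$, and letting $N\to\infty$ and then $T\to\infty$, we find that $x(0)\to z(0)$ in probability. By \eqref{eq:topcauchy}, the sequence $\Theta_1(z_i^K(0))$ is Cauchy in probability as $K\to\infty$, and $x_i\to z_i$ for the original process.

Testing \eqref{eq:z} with $p=z+(1,0,\dots,0)$ gives $\dot z_1^K\ge v\sigma_1-g(z_1^K)$. For $K=1$ equality holds whenever $z_1^1>2$. Hence $(z_1^1-z_1^K)_+$ decays exponentially, and it vanishes by stationarity. The process $z_1^1$ is not identically $2$, since otherwise $\sigma_1\le0$. This proves that $\P(z_1>2)>0$.

If $\theta=0$, the noise is constant in time and $z^K$ minimizes $\sum_i(\int_2^{p_i}g-v\sigma_ip_i)$ over $\mathcal K$. As in the previous proof, $g(z_i^K)=v(m_i^K)_+$, where the $m_i^K$ are the slopes of the least concave majorant of $(S_j)_{0\le j\le K}$. As $K\to\infty$ they converge to $m_i>0$. \qed

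\appendix
\section{Estimates on the noise}

\begin{lem}\label{lem:A}
For $m\ge1$, $p\ge2$, $b>0$ and $t\ge0$,
\begin{align}
\Big\|\sup_{0\le s\le1}\max_{j\le m}|S_j(s)|\Big\|_p&\le C_p\sqrt m,\label{eq:A1}\\
\E\sup_{0\le s\le1}M_b(s)&\le Cv^2/b,\label{eq:A2}\\
\E\max_{j\le m}|S_j(t)-S_j(0)|&\le C\sqrt{mt}.\label{eq:A3}
\end{align}
In the setting of Section \ref{sec:energy}, the bound \eqref{eq:disc} holds at all times in $[-2R,0]$ with probability at least $1-CR^{-3}$.
\end{lem}
\begin{proof}
The process $e^{\theta s}\max_{j\le m}|S_j(s)|$ is a submartingale. Doob's inequality in $s$, then in $j$, and the Marcinkiewicz--Zygmund inequality give \eqref{eq:A1}. Doob's inequality in $j$ and $\E(\sigma(t)-\sigma(0))^2\le2\theta t$ give \eqref{eq:A3}.

Let $Z_m$ be the random variable in \eqref{eq:A1}. Then $\sup_sM_b\le\sum_m(vZ_{2m}-bm)_+$, where $m$ runs over the powers of two. By \eqref{eq:A1} with $p=2$ and $p=4$, each term has mean at most $C\min\{v\sqrt m,\,v^4/(b^3m)\}$. Summing gives \eqref{eq:A2}.

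For the last claim, divide each half into blocks of $\lceil h\rceil$ labels. An interval $I$ lies in a union of consecutive blocks of total length at most $3(|I|+h)$. The sum over $I$ is a difference of two partial sums in that union. There are at most $C(K/h)^2=CR^{7/2}$ such unions, and $CR$ unit time intervals. By \eqref{eq:A1}, the failure probability is at most $C_pR^{9/2-\om p}$. Take $p$ large.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BBBB} R.~E. Barlow, D.~J. Bartholomew, J.~M. Bremner and H.~D. Brunk. \emph{Statistical Inference under Order Restrictions}. Wiley, 1972.
\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.
\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s and H.-T. Yau. Edge universality of beta ensembles. \emph{Comm. Math. Phys.} 332 (2014).
\bibitem{BEYY} P.~Bourgade, L.~Erd\H{o}s, H.-T. Yau and J.~Yin. Fixed energy universality for generalized Wigner matrices. \emph{Comm. Pure Appl. Math.} 69 (2016).
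\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{Dyson} F.~J. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. \emph{J. Math. Phys.} 3 (1962).
\bibitem{GK} V.~Gorin and V.~Kleptsyn. Universal objects of the infinite beta random matrix theory. \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{Groeneboom} P.~Groeneboom. The concave majorant of Brownian motion. \emph{Ann. Probab.} 11 (1983).
\bibitem{LY} B.~Landon and H.-T. Yau. Edge statistics of Dyson Brownian motion. arXiv preprint, 2017.
\bibitem{OP} M.~Ouaki and J.~Pitman. Markovian structure in the concave majorant of Brownian motion. arXiv:2105.11042.
\bibitem{RRV} J.~Ram\'irez, B.~Rider and B.~Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. Fourth edition, American Mathematical Society, 1975.
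\bibitem{Touzo} L.~Touzo. Exact results for active particle models: from long-range interactions to first-passage properties. Thesis, arXiv:2507.17504.
\bibitem{TLS1} L.~Touzo, P.~Le Doussal and G.~Schehr. Interacting, running and tumbling: the active Dyson Brownian motion. arXiv:2302.02937.
\bibitem{TLS2} L.~Touzo, P.~Le Doussal and G.~Schehr. Fluctuations in the active Dyson Brownian motion and the overdamped Calogero--Moser model. arXiv:2307.14306.
\bibitem{TLS3} L.~Touzo, P.~Le Doussal and G.~Schehr. Spatio-temporal fluctuations in the passive and active Riesz gas on the circle. arXiv:2411.01355.
\bibitem{TW} C.~A. Tracy and H.~Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.} 159 (1994).
\end{thebibliography}
\end{document}
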